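\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\Creg}{\mathcal C_{\rm reg}}
\newcommand{\Dreg}{\mathcal D_{\rm reg}}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\med}{med}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Quasi-cocycles and measure equivalence]{Quasi-cocycles, measure equivalence and two classes of negatively curved groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Thom's theorems on $s$-normal subgroups and on bounded generation to measured equivalence relations, with no integrability assumption. In particular, his class $\Dreg$ is closed under measure equivalence, and every random subgroup of a group with a proper quasi-cocycle into a multiple of the regular representation is amenable or lies in $\Dreg$.

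We also show that the Monod--Shalom class $\Creg$ is not contained in $\Dreg$, even for finitely generated groups, and that the von Neumann dimension of $H^2_b(G,\ell^2G)$ can be any positive integer. This answers two questions of Thom in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note continues the work of A.\ Thom \cite{Th} on two cohomological notions of negative curvature. The class $\Creg$ of Monod--Shalom \cite{MS} consists of the groups with $H^2_b(G,\ell^2G)\neq0$. Thom's class $\Dreg$ is defined by means of quasi-cocycles. Thom proved that $\Dreg$ passes to $s$-normal subgroups. He also proved that a homomorphism has amenable image if its source is boundedly generated by finitely many amenable subgroups and its target has a proper quasi-cocycle into a multiple of the regular representation. The second theorem has a measurable version \cite[Cor.~5.12]{Th}, which requires square integrability.

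Hull--Osin \cite{HO} have since shown that both classes contain all acylindrically hyperbolic groups (see \cite{Os} for the terminology). The class $\Creg$ is closed under measure equivalence \cite{MS}, and so is the class of groups with $\beta_1^{(2)}>0$ \cite{Ga}, which is contained in $\Dreg$. We do not know of an earlier result of this kind for $\Dreg$ itself. Neither inclusion between $\Creg$ and $\Dreg$ was known, see \cite[Rem.~2.7]{Th} and \cite[\S1]{HO}. Thom expected that both hold, and that $\dim_{LG}H^2_b(G,\ell^2G)$ is always $0$ or $\infty$.

\medskip

Section~\ref{dim} provides our substitute for integrability: after cutting by a projection of small codimension, any measurable section becomes bounded. The use of such projections comes from \cite{PT,Th}. What we add is an estimate which is pointwise and uniform in the projection. Call a subrelation of a measured equivalence relation \emph{thin} if it is amenable, or if it is generated by a free action of a group outside $\Dreg$. In Section~\ref{snormal} we show that the orbit relation of a free measure preserving action of a group in $\Dreg$ is never boundedly generated by the $q$-normalizers of finitely many thin subrelations (Theorem~\ref{main1}). This contains Thom's first theorem and the measure equivalence invariance of $\Dreg$. In Section~\ref{boundgen} we show that, in the presence of a proper quasi-cocycle, every subrelation generated in this way is amenable (Theorem~\ref{main2}). This contains Thom's second theorem and removes the integrability from its measurable version.

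Section~\ref{examples} shows that $\Dreg$ cannot be replaced by $\Creg$ in the first of these results. For each $n\geq1$ we construct a group $G\notin\Dreg$ with $H^2_b(G,\ell^2G)\cong(\ell^2G)^n$, which has an $s$-normal subgroup lying in neither class (Theorem~\ref{main3}). We also construct a $5$-generated group in $\Creg\setminus\Dreg$ (Theorem~\ref{main4}). Whether $\Dreg\subset\Creg$, and whether the existence of a proper quasi-cocycle is itself an orbit equivalence invariant, is not decided here.

\medskip

All groups are countable and all Hilbert spaces are separable.

\begin{definition}
Let $\pi$ be a unitary representation of $G$ on $V$. A map $c\colon G\to V$ is a \emph{quasi-cocycle} if its \emph{defect} $\sup_{g,h}\|c(g)+\pi(g)c(h)-c(gh)\|$ is finite. It is \emph{proper} if $\{g:\|c(g)\|\leq r\}$ is finite for all $r$. A group $G$ lies in $\Dreg$ if it is non-amenable and has an unbounded quasi-cocycle into $\ell^2G$.
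\end{definition}

This is the formulation of \cite{HO}. It agrees with the original one by \cite[Cor.~2.5, Lemma~2.8]{Th}. A subgroup $K\subset G$ is \emph{$s$-normal} if $K\cap gKg^{-1}$ is infinite for all $g\in G$.

\section{Quasi-cocycles and dimension theory}\label{dim}

\subsection{Uniform bounds}

The first lemma is a form of double ergodicity with coefficients, a principle due to Burger--Monod \cite{BM} and Kaimanovich \cite{Ka}, which plays a similar role in \cite{MS}. We need it for convex sets other than balls, and include a proof.

\begin{lemma}\label{convex}
Let $\pi$ be a unitary representation of $H$ on $V$ without non-zero invariant vectors, and let $Z=-Z\subset V$ be closed, convex and invariant. Let $b\colon H\to V$ be bounded, with $b(g)+\pi(g)b(h)-b(gh)\in Z$ for all $g,h$. Then there is $\eta\in V$ such that
$$b(g)-\eta+\pi(g)\eta\in5Z\qquad\text{for all }g\in H.$$
\end{lemma}

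\begin{proof}
Fix a symmetric probability measure $\nu$ of full support on $H$. For $s=(s_i)$ in $(H,\nu)^{\Z}$, define $w_0=1$ and $w_n=w_{n-1}s_n$ for all $n\in\Z$. Let $(Ts)_i=s_{i+1}$, and let $U$ be the unitary $(Uf)(s)=\pi(s_1)f(Ts)$ on $L^2(H^\Z,V)$. If $f,f'$ depend only on the coordinates $-k<i\leq k$, then by independence there are $\xi,\xi'\in V$ with
$$\langle U^nf,f'\rangle=\langle\pi(\nu)^{n-2k}\xi,\xi'\rangle\qquad(n\geq2k).$$
By strict convexity, $\pi(\nu)$ has no non-zero fixed vector. By the mean ergodic theorem, neither has $U$.

Put $\beta(x,y)=\pi(x)b(x^{-1}y)$ and $f_N=N^{-2}\sum_{m,n=1}^N\beta(w_{-m},w_n)$. Applying $U$ raises both indices by one, so $\|Uf_N-f_N\|\leq4\sup\|b\|/N$. Thus the bounded sequence $f_N$ tends to $0$ weakly. On the other hand,
$$\beta(w_{-m},w_n)\in\beta(w_{-m},1)+b(s_1)+\pi(s_1)b(s_2\cdots s_n)+2Z.$$
So the expectation of $f_N$ given $s_1=g$ lies in $\zeta_N+b(g)+\pi(g)\eta_N+2Z$, where $\zeta_N,\eta_N$ are bounded sequences not depending on $g$. Weak limits along a subsequence give $\zeta+b(g)+\pi(g)\eta\in2Z$ for all $g$. Since $b(1)\in Z$, the case $g=1$ gives $\zeta+\eta\in3Z$, and the claim follows.
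\end{proof}

If $H$ is non-amenable, there are a finite set $F\subset H$ and $\kappa>0$ such that
\begin{equation}\label{gap}
\|\eta\|\leq\kappa\max_{f\in F}\|\eta-f\eta\|
\end{equation}
in every multiple of $\ell^2H$.

\begin{corollary}\label{uniform}
Let $H$ be non-amenable and let $L\supset H$. A bounded quasi-cocycle $b$ of $L$ with defect at most $D$ and values in a multiple of $\ell^2L$ satisfies
$$\sup_L\|b\|\leq5D+2\kappa\big(5D+\max_F\|b\|\big).$$
If $H\notin\Dreg$, then every quasi-cocycle $H\to\ell^2H^{\oplus\infty}$ is bounded.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{convex}, for the ball of radius $D$, with \eqref{gap}. For the second claim, apply the estimate to the projections onto finitely many summands.
\end{proof}

\subsection{Small subsets of equivalence relations}

Let $R$ be a countable measure preserving Borel equivalence relation on a standard probability space $(X,\mu)$, with classes $[x]$. Null sets are neglected throughout. A \emph{subrelation} is a Borel equivalence relation $S\subset R$ on a Borel subset $Y\subset X$. It is \emph{aperiodic} if its classes $[x]_S$ are infinite. We use that $S$ is the orbit relation of a countable group \cite{FM}, and that $S$ is amenable if and only if it is hyperfinite \cite{CFW}.

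Put $\cH_x=\ell^2([x]\times\N)$, so that $\cH_x=\cH_y$ for $(x,y)\in R$. A \emph{section} is a measurable field $v(x)\in\cH_x$. The bounded measurable fields of operators $T_x\in B(\cH_x)$ with $T_x=T_y$ for $(x,y)\in R$ form a von Neumann algebra isomorphic to $LR\,\bar\otimes\,B(\ell^2\N)$. It carries the faithful normal semifinite trace
$$\Tr(T)=\int_X\sum_j\langle T_x\delta_{(x,j)},\delta_{(x,j)}\rangle\,d\mu(x).$$
A \emph{projection} will mean a projection $p$ in this algebra, and its \emph{codimension} is $\Tr(1-p)$. The codimension of $\bigwedge_ip_i$ is at most the sum of the codimensions. Since $\mu$ is invariant, every section satisfies
\begin{equation}\label{mtp}
\int_X\sum_{y\in[z]}\sum_j|v(y)(z,j)|^2\,d\mu(z)=\int_X\|v(y)\|^2\,d\mu(y).
\end{equation}

\begin{lemma}\label{cut}
If a section $v$ vanishes outside $A\subset X$, then $pv=0$ for a projection $p$ of codimension at most $\mu(A)$. Given sections $v_1,v_2,\dots$, there are projections $p$ of arbitrarily small codimension such that each $pv_i$ is bounded.
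\end{lemma}

\begin{proof}
After rescaling pointwise, $\|v\|\leq1$. Define $T_x\delta_{(y,0)}=v(y)$ and $T_x\delta_{(y,j)}=0$ for $j\neq0$. By \eqref{mtp}, every basis vector lies in the domain of $T_x^*$, so $T_x$ is closable. By polar decomposition, the range projection $q$ of $T$ is equivalent to a subprojection of the projection onto $\ell^2(([x]\cap A)\times\{0\})$. The latter has trace $\mu(A)$, so $p=1-q$ will do. For the second claim, apply the first to the restriction of $v_i$ to $\{\|v_i\|>r_i\}$, where $r_i$ is so large that this set has measure at most $2^{-i}\varepsilon$.
\end{proof}

\begin{lemma}\label{mix}
Let $S$ be an aperiodic subrelation on $Y$. If a section satisfies $\|v(x)-v(y)\|\leq C$ for all $(x,y)\in S$, then $\|v\|\leq C$ on $Y$.
\end{lemma}

\begin{proof}
Let $Y_r=\{x\in Y:\|v(x)\|\leq r\}$. For $x\in Y_r$, the set $[x]_S\cap Y_r$ is infinite by Poincar\'e recurrence. By \eqref{mtp}, applied to $1_{Y_r}v$, the vectors $v(y)$ tend weakly to $0$ as $y$ runs through this set. Hence $\|v(x)\|\leq\liminf_y\|v(x)-v(y)\|\leq C$.
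\end{proof}

\begin{definition}
A \emph{quasi-cocycle of $R$} with defect at most $D$ is a measurable family $\varphi(x,y)\in\cH_x$, $(x,y)\in R$, with $\|\varphi(x,y)+\varphi(y,z)-\varphi(x,z)\|\leq D$. A Borel set $\Sigma\subset R$ is \emph{small} for $\varphi$ if there are projections $p$ of arbitrarily small codimension such that $p\varphi$ is bounded on $\Sigma$.
\end{definition}

Write $\Sigma\Sigma'$ for the set of $(x,z)$ such that $(x,y)\in\Sigma$ and $(y,z)\in\Sigma'$ for some $y$. Subsets, inverses, finite unions and products of small sets are clearly small. By Lemma~\ref{cut}, so is the graph of any partial Borel map $r$ with $r(x)\in[x]$. If $\Sigma$ is small, choose projections $q_m$ as in the definition, of codimension at most $2^{-m}$, and put $p_n=\bigwedge_{m\geq n}q_m$. Then each $p_n\varphi$ is bounded on $\Sigma$, and $p_n\uparrow1$ strongly in almost every fibre.

\begin{lemma}\label{pull}
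Let $\alpha\colon R\to G$ be Borel, with $\alpha(x,y)\alpha(y,z)=\alpha(x,z)$ and $\alpha(x,y)\neq1$ for $x\neq y$. For every quasi-cocycle $c\colon G\to\ell^2(G\times\N)$ there is a quasi-cocycle $\varphi$ of $R$ with $\|\varphi(x,y)\|=\|c(\alpha(x,y))\|$.
\end{lemma}

\begin{proof}
Enumerate $G\times\N$ as $(g_j,n_j)_{j\in\N}$. Given $x$ and $(g,n)$, let $j$ be minimal such that $(g,n)=(\alpha(x,y)g_j,n_j)$ for some $y\in[x]$. This $y$ is unique, and $J_x\delta_{(g,n)}=\delta_{(y,j)}$ defines an isometry into $\cH_x$. We have $J_x\circ\alpha(x,x')=J_{x'}$, so $\varphi(x,y)=J_xc(\alpha(x,y))$ is as required.
\end{proof}

We call such an $\alpha$ a \emph{cocycle with trivial kernel}. The orbit relation of a free action of $G$ has one, namely $\alpha(x,g^{-1}x)=g$.

Fix Borel automorphisms $t_1,t_2,\dots$ of $X$ whose graphs have union $R$. For a subrelation $S$ on $Y$, a point $x\in Y$ and $z\in[x]$, put
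\begin{equation}\label{rho}
\rho_S(x,z)=t_iz,\quad\text{where $i$ is minimal with }t_iz\in[x]_S.
\end{equation}
This depends only on $[x]_S$ and $z$. If $S$ is generated by an action of a group $K$ on $Y$, then $K$ acts unitarily on the space $L^2(Y,\cH)$ of square integrable sections by $(kv)(x)=v(k^{-1}x)$. If the action is free, this is a multiple of $\ell^2K$. Indeed, $\{(x,z):\rho_S(x,z)=x\}$ is then a fundamental domain for the action $k(x,z)=(kx,z)$.

For the rest of this section, $\varphi$ is a quasi-cocycle of $R$ with defect at most $D$.

\begin{lemma}\label{potential}
Let $S$ be an aperiodic subrelation generated by an action of $K$ on $Y$. Let $p$ be a projection such that the sections $b(k)(x)=p\varphi(x,k^{-1}x)$, $k\in K$, form a bounded subset of $L^2(Y,\cH)$. Then there is a section $\eta$ with
$$\|p\varphi(x,y)-\eta(x)+\eta(y)\|\leq5D\qquad\text{for all }(x,y)\in S.$$
\end{lemma}

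\begin{proof}
By Lemma~\ref{mix} with $C=0$, there is no non-zero $K$-invariant section. Apply Lemma~\ref{convex} with $Z=\{v:\|v(x)\|\leq D\text{ a.e.}\}$.
\end{proof}

Recall that a subrelation on $Y$ is \emph{thin} if it is amenable, or if it is generated by a free action on $Y$ of a group $K\notin\Dreg$.

\begin{theorem}\label{thin}
Every thin subrelation is small, for every quasi-cocycle of $R$.
\end{theorem}

\begin{proof}
Suppose first that $S$ is generated by a free action of a non-amenable group $K\notin\Dreg$. By Lemma~\ref{cut}, there is $p$ of small codimension such that each $b(k)(x)=p\varphi(x,k^{-1}x)$ is a bounded section. Then $b$ is a quasi-cocycle into a multiple of $\ell^2K$, so it is bounded by Corollary~\ref{uniform}. Take $\eta$ from Lemma~\ref{potential}, and $p'\leq p$ of small codimension with $p'\eta$ bounded. Then $p'\varphi$ is bounded on $S$.

In the remaining case $S$ is amenable, hence an increasing union of relations $S_n$ on $Y$ with finite classes. Let $r_nx$ be the minimum of $[x]_{S_n}$ in a fixed Borel linear order. The sets $Y_n=r_nY$ decrease, and $r_{n+1}r_n=r_{n+1}$. The family $\varphi(x,r_nx)-\varphi(y,r_ny)$ is an exact cocycle on $S_n$. Write it as $\varphi+e_n$, so that $\|e_n\|\leq D$, and extend $e_n$ by zero to $S$. The $e_n$ are bounded in $L^2$ for a finite measure in the natural measure class on $S$. By weak compactness and Mazur's lemma, suitable convex combinations of tails of $(e_n)$ converge almost everywhere. We obtain an exact cocycle $\psi$ on $S$ with $\|\psi-\varphi\|\leq D$.

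Choose $N$ with $\mu(Y_N\setminus\bigcap_nY_n)\leq\varepsilon$. Put $v(z)=\psi(z,r_{n+1}z)$ for $z\in Y_n\setminus Y_{n+1}$ and $n\geq N$, and $v=0$ elsewhere. Put $u(x)=\psi(x,r_Nx)$. By Lemma~\ref{cut}, there is $p$ of codimension at most $2\varepsilon$ with $pv=0$ and $pu$ bounded. For $i\geq N$, the vector $\psi(r_ix,r_{i+1}x)$ is $0$ or $v(r_ix)$. So $p\psi(x,r_nx)=pu(x)$ for all $n\geq N$. If $(x,y)\in S$, then $r_nx=r_ny$ for large $n$, whence $p\psi(x,y)=pu(x)-pu(y)$. Thus $p\varphi$ is bounded on $S$.
\end{proof}

\section{Measure equivalence and $s$-normal subrelations}\label{snormal}

The following notions are modelled on those of Peterson--Thom \cite{PT}.

\begin{definition}
Let $S$ be a subrelation on $Y$. A Borel bijection $\theta\colon A\to A'$ between subsets of $Y$, with graph in $R$, \emph{$q$-normalizes} $S$ if the relation
$$S_\theta=\{(x,x')\in S|_A:(\theta x,\theta x')\in S\}$$
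on $A$ is aperiodic. The \emph{$q$-normalizer} $Q(S)\subset R$ is the essential union of $S$ and the graphs of all such $\theta$. We say that $S$ is \emph{$s$-normal} in $R|_Y$ if $Q(S)=R|_Y$.
\end{definition}

Countably many $\theta$ suffice in this union. In general $Q(S)$ is not an equivalence relation.

\begin{lemma}\label{qn}
If a subrelation $S$ is small, then so is $Q(S)$.
\end{lemma}

\begin{proof}
Suppose that $\|p\varphi\|\leq C$ on $S$, and let $\theta$ $q$-normalize $S$. For $(x,x')\in S_\theta$, the vector $\varphi(x,\theta x)$ is within $2D$ of $\varphi(x,x')+\varphi(x',\theta x')+\varphi(\theta x',\theta x)$. So $v(x)=p\varphi(x,\theta x)$ satisfies $\|v(x)-v(x')\|\leq2C+2D$ on $S_\theta$. Lemma~\ref{mix} gives $\|v\|\leq2C+2D$, and this bound does not depend on $\theta$.
\end{proof}

We come to the first main result.

\begin{theorem}\label{main1}
Let $G\in\Dreg$, and let $R$ be the orbit relation of a free measure preserving action of $G$ on $(X,\mu)$. Let $S_1,\dots,S_n$ be thin subrelations, not necessarily distinct. Then $Q(S_1)\cdots Q(S_n)$ does not contain $R|_Y$ for any set $Y$ of positive measure.

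In particular, if a free action of a group $K$ on $Y$ generates an $s$-normal subrelation of $R|_Y$, then $K\in\Dreg$.
\end{theorem}

\begin{proof}
Let $c\colon G\to\ell^2G$ be an unbounded quasi-cocycle, and let $\varphi$ be given by Lemma~\ref{pull}. Suppose that the product contains $R|_Y$. Then $R|_Y$ is small, by Theorem~\ref{thin} and Lemma~\ref{qn}. Let $X'=GY$, and choose a Borel map $r\colon X'\to Y$ with $r(x)\in[x]$. Its graph is small, so $R|_{X'}$ is small as well. Take $p_m\uparrow1$ with each $p_m\varphi$ bounded on $R|_{X'}$.

The formula $b_m(g)(x)=p_m\varphi(x,g^{-1}x)$ defines bounded quasi-cocycles of $G$ into $L^2(X',\cH)$, which is a multiple of $\ell^2G$. Their defects are at most that of $\varphi$, and $\|b_m(g)\|$ increases to $\mu(X')^{1/2}\|c(g)\|$. By Corollary~\ref{uniform}, the $b_m$ are bounded uniformly in $m$. So $c$ is bounded, a contradiction. The last assertion is the case $n=1$.
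\end{proof}

If $K\subset G$ is an $s$-normal subgroup, every $g\in G$ $q$-normalizes the orbit relation of $K$. So we recover \cite[Thm.~3.4]{Th}.

\begin{corollary}\label{me}
The class $\Dreg$ is closed under measure equivalence.
\end{corollary}

\begin{proof}
Measure equivalent groups $G$ and $K$ have free ergodic probability measure preserving actions which are stably orbit equivalent, see \cite[\S2]{Fu}. Hence, for large $m$, the orbit relation of $K$ is isomorphic to a restriction $R|_Y$, where $R$ is the orbit relation of $G\times\Z/m$ on $X\times\Z/m$. If $G\in\Dreg$, then $G\times\Z/m\in\Dreg$, because $\ell^2G$ is a subrepresentation of $\ell^2(G\times\Z/m)$. Now apply Theorem~\ref{main1} to $S_1=R|_Y$.
\end{proof}

\section{Bounded generation without integrability}\label{boundgen}

A quasi-cocycle $\varphi$ of $R$ is \emph{proper} if $\{y:\|\varphi(x,y)\|\leq r\}$ is finite for all $x$ and $r$. Cutting by a projection may destroy properness. The next lemma says that a subrelation on which it does so completely is amenable.

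\begin{lemma}\label{amen}
A subrelation which is small for a proper quasi-cocycle is amenable.
\end{lemma}

\begin{proof}
Let $S$ be such a subrelation, on $Y$. After discarding the finite classes, we may assume that $S$ is aperiodic. Take $p_n\uparrow1$ with each $p_n\varphi$ bounded on $S$. Lemma~\ref{potential} gives sections $\eta_n$ with
\begin{equation}\label{eta}
\|p_n\varphi(x,y)-\eta_n(x)+\eta_n(y)\|\leq5D\qquad\text{for }(x,y)\in S.
\end{equation}
For $m\leq n$, Lemma~\ref{mix} applies to $p_m\eta_n-\eta_m$ with $C=10D$. Hence $\|\eta_m(x)\|\leq\|\eta_n(x)\|+10D$, and each sequence $\|\eta_n(x)\|$ is bounded or tends to infinity.

Let $Y_r=\{x\in Y:\sup_n\|\eta_n(x)\|\leq r\}$. Letting $n\to\infty$ in \eqref{eta} gives $\|\varphi\|\leq2r+5D$ on $S|_{Y_r}$. By properness, $S|_{Y_r}$ has finite classes. By recurrence, $Y_r$ is null. Thus $\|\eta_n(x)\|\to\infty$ on $Y$, while
$$\sup_n\|\eta_n(x)-\eta_n(y)\|\leq\|\varphi(x,y)\|+5D\qquad\text{for }(x,y)\in S.$$
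So the probability measures $\lambda_n^x=|\eta_n(x)|^2/\|\eta_n(x)\|^2$ on $[x]\times\N$, defined for large $n$, satisfy $\|\lambda_n^x-\lambda_n^y\|_1\to0$ for $(x,y)\in S$. Push them forward to $[x]_S$ by the map $(z,j)\mapsto\rho_S(x,z)$ from \eqref{rho}. This gives Reiter's condition for $S$.
\end{proof}

The second main result follows.

\begin{theorem}\label{main2}
Let $G$ admit a proper quasi-cocycle into $\ell^2G^{\oplus\infty}$. Let $R$ be a probability measure preserving equivalence relation which has a cocycle $R\to G$ with trivial kernel, and let $S_1,\dots,S_n$ be thin subrelations. Then every subrelation contained in $Q(S_1)\cdots Q(S_n)$ is amenable.
\end{theorem}

\begin{proof}
Lemma~\ref{pull} gives a proper quasi-cocycle of $R$. The product is small by Theorem~\ref{thin} and Lemma~\ref{qn}, and Lemma~\ref{amen} applies.
\end{proof}

As in \cite{Th}, let $X\rtimes G$ denote the inverse semigroup of Borel bisections of the groupoid of a probability measure preserving action. The \emph{image} of a homomorphism $H\to X\rtimes G$ is the subgroupoid which it generates.

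\begin{corollary}\label{random}
Let $G$ admit a proper quasi-cocycle into $\ell^2G^{\oplus\infty}$.
\begin{enumerate}
\item[(i)] If $H$ is boundedly generated by finitely many amenable subgroups, then every homomorphism $H\to X\rtimes G$ has amenable image. If $H$ also has property {\rm(T)}, then almost all fibres of the image are finite.
\item[(ii)] Let $H$ be a random subgroup of $G$ in the sense of \cite{Mo2}. That is, suppose there are a probability measure preserving action of $H$ on $X$ and a cocycle $\alpha\colon H\times X\to G$ with $\alpha(h,x)\neq1$ for $h\neq1$. Then $H$ is amenable or lies in $\Dreg$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Choose a free probability measure preserving $G$-space $X'$, and let $R$ be the orbit relation of $G$ on $X\times X'$. The image lifts to the orbit relation $S\subset R$ of an action of $H$ on a set $Y\times X'$. By bounded generation, $S$ lies in a finite product of orbit relations of amenable groups. So $S$ is amenable. Integrating Reiter functions over $X'$ shows that the image is amenable. The fibres of the image are in bijection with the classes of $S$. Finally, it is standard that an amenable probability measure preserving orbit relation of a Kazhdan group has finite classes.

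(ii) After taking a product with a free action, we may assume that $H$ acts freely. Its orbit relation $R$ then has a cocycle to $G$ with trivial kernel. If $H\notin\Dreg$, then $R$ is thin, hence amenable by Theorem~\ref{main2}. So $H$ is amenable.
\end{proof}

\begin{remark}
In \cite[Cor.~5.12]{Th}, amenability of the image is obtained for hyperbolic $G$ and square integrable homomorphisms. In our generality, finite fibres cannot be improved to finite measure: a residually finite Kazhdan group can act inside any aperiodic relation with finite orbits of non-integrable size. For hyperbolic $G$, the closest other result is Bowen's theorem \cite{Bo} that the normalizer of an aperiodic amenable subrelation generates an amenable relation. It is proved by boundary theory.
\end{remark}

\section{Groups in $\Creg$ without unbounded quasi-cocycles}\label{examples}

Our bounded cocycles record the orientation of a tripod at its centre. Such cocycles were introduced for dendrites by Duchesne--Monod \cite{DM}. To make them take values in the regular representation, we construct actions which are free on a set of branch points, and yet have large stabilizers elsewhere. Adding free generators in order to gain transitivity is a familiar device, compare \cite{RST}.

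\subsection{Actions on dense trees}

By a \emph{tree} we mean a non-empty countable set $T$ with a map $\med\colon T^3\to T$ which has two properties. Every finite set lies in a finite $\med$-closed set. Every non-empty finite $\med$-closed set, called a \emph{finite subtree}, is isomorphic to the vertex set of a simplicial tree with its median. The interval $(x,x')$ consists of the $z\neq x,x'$ with $\med(x,x',z)=z$. Points $z,z'\neq x$ lie in the same \emph{direction} at $x$ if $\med(x,z,z')\neq x$.

\begin{definition}
An action of $G$ on a tree $T$ with an invariant partition $T=B\sqcup W$ is \emph{admissible} if
\begin{enumerate}
\item[(T1)] there are exactly three directions at each point of $B$, and infinitely many at each point of $W$;
\item[(T2)] $G$ acts freely on $B$;
\item[(T3)] for $x\neq x'$, the interval $(x,x')$ meets $W$ and infinitely many orbits in $B$.
\end{enumerate}
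\end{definition}

The trivial group has an admissible action. Start with one point of $W$, repeat the following step, and take the union. Subdivide every edge by a point of $B$ and a point of $W$, and then attach a leaf in $W$ to each point of $W$ and to each new point of $B$.

\begin{lemma}\label{free}
Let $G$ act admissibly on $T$, and let $P\subset B$ be a finite set of points in distinct orbits. Let $f_0\colon F\to F'$ be an isomorphism of finite subtrees. Assume that either $F,F'\subset W$, or $F=\{b\}$ and $F'\subset P$ with $b\in B\setminus GP$. Then $f_0$ extends to an automorphism $f$ such that the resulting action of $G*\Z$ is admissible, and the points of $P$ still lie in distinct orbits.
\end{lemma}

\begin{proof}
We go back and forth, using isomorphisms $f$ between finite subtrees which respect $B$ and $W$. A given point can be added to a finite subtree by at most two moves: subdividing an edge $\{u,v\}$ by a point $x$, and attaching a leaf $x$ at a vertex $u$. In the first case, we may take for $f(x)$ any point of $(fu,fv)$ of the same type as $x$. In the second case, by (T1) some direction at $fu$ misses the range of $f$, and we may take any point of the right type in this direction. By (T3) there is always a choice, and for $x\in B$ the choices meet infinitely many orbits. The same applies to $f^{-1}$.

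Consider the graph with vertex set $G\backslash B$ which has one edge from $Gx$ to $Gf(x)$ for each $x\in B$ in the domain of $f$. We maintain a finite set of \emph{used} vertices, initially the orbits of $P\cup(F\cap B)$. When $x\in B$ is added to the domain or the range, we declare $Gx$ used, choose the partner of $x$ in an unused orbit, and declare that orbit used too. In between these steps, we choose an unused orbit meeting a given interval and declare it used. This is done infinitely often for every interval.

Every new edge has an endpoint which was unused, and hence isolated. So the graph remains a forest, and used vertices in different components stay in different components. The components of the final forest correspond to the orbits of $G*\Z$ on $B$. This gives (T3) and the claim about $P$.

Suppose that a reduced word involving $f$ fixes a point of $B$. It traces a closed path in the forest, and this path must backtrack. So the word has a subword $f^{\mp1}gf^{\pm1}$ in which $g\in G$ fixes a point of $B$. Then $g=1$, a contradiction. This gives (T2).
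\end{proof}

\begin{lemma}\label{central}
Let $G$ act admissibly on $T$, and let $L\subset G$ be a subgroup fixing $y\in W$. Then the action extends to an admissible action of $G'=\langle G,z\mid[z,L]=1\rangle$ on a tree $T'=B'\sqcup W'$ containing $T$, such that $zy=y$, $B'\cap T=B$, and $G\backslash B\to G'\backslash B'$ is a bijection.
\end{lemma}

\begin{proof}
Let $A$ be the stabilizer of $y$ and $A'=\langle A,z\mid[z,L]=1\rangle$, so that $G'=G*_AA'$. In the disjoint union $G'\times_GT$ of copies of $T$, identify $[\gamma,y]$ with $[\gamma',y]$ whenever $\gamma A'=\gamma'A'$. The incidence graph of the copies and the glued points is the Bass--Serre tree of $G*_AA'$. So the quotient $T'$ is an increasing union of iterated one-point unions of copies of $T$, and is therefore a tree. Nothing is glued at the points of $B'=G'\times_GB$, which gives (T1), (T2) and the bijection. Every interval contains an interval of some copy, which gives (T3).
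\end{proof}

\subsection{Two cohomological lemmas}

We use homogeneous cochains for bounded cohomology.

\begin{lemma}\label{vanish}
Let $H\subset\Gamma$ be a non-amenable subgroup, and suppose that every finitely generated subgroup of $H$ has infinite centralizer in $\Gamma$. Then every quasi-cocycle $c\colon\Gamma\to\ell^2\Gamma$ is bounded on $H$. If the centralizers in $H$ are infinite, then $H^2_b(H,V)=0$ for every multiple $V$ of $\ell^2H$.
\end{lemma}

\begin{proof}
Fix a finitely generated non-amenable subgroup $H_0\subset H$. Let $H_0\subset L\subset H$ be finitely generated, with centralizer $C$. If $D$ is the defect of $c$, then
$$\|(1-z)c(l)-(1-l)c(z)\|\leq2D\qquad(l\in L,\ z\in C).$$
By \eqref{gap} for $H_0$, it follows that $c$ is bounded on $C$. Letting $z\to\infty$ gives $\|c(l)\|\leq2D+2\sup_C\|c\|$, so $c$ is bounded on $L$. By Corollary~\ref{uniform}, there is a bound which does not depend on $L$.

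For the second claim, let $\omega\colon H^3\to V$ be a bounded equivariant cocycle. The cochain $\beta_z(g,h)=\omega(g,h,hz)-\omega(g,gz,hz)$ has norm at most $2\|\omega\|$, and
$$d\beta_z(g_0,g_1,g_2)=\omega(g_0,g_1,g_2)-\omega(g_0z,g_1z,g_2z).$$
Choose distinct $z_n\in H$ which eventually commute with each element of $H$. For $z=z_n$, the last term eventually equals $z_n\omega(g_0,g_1,g_2)$, so it tends weakly to $0$. Any pointwise weak limit point of the $\beta_{z_n}$ is a bounded primitive of $\omega$.
\end{proof}

For a $\Gamma$-set $\Omega$, let $Z(\Omega)$ be the $L\Gamma$-module of bounded equivariant cocycles $\Omega^3\to\ell^2\Gamma$.

\begin{lemma}\label{ss}
Let $\Omega=\Gamma/A$, and suppose that any two points of $\Omega$ are fixed by an infinite subgroup. Then $Z(\Omega)$ embeds in $H^2_b(\Gamma,\ell^2\Gamma)$. The embedding is onto if the action is $2$-transitive and $H^2_b(A,\ell^2\Gamma)=0$.
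\end{lemma}

\begin{proof}
Put $V=\ell^2\Gamma$, and consider the double complex $\ell^\infty(\Gamma^{q+1}\times\Omega^{p+1},V)^\Gamma$. In the $p$-direction it resolves $\ell^\infty(\Gamma^{q+1},V)^\Gamma$, a contraction being given by inserting the point $g_0A$. So there is a spectral sequence of $L\Gamma$-modules
$$E_1^{p,q}=H^q_b\big(\Gamma,\ell^\infty(\Omega^{p+1},V)\big)\Longrightarrow H^{p+q}_b(\Gamma,V).$$
For each subgroup $C$ we have $H^q_b(\Gamma,\ell^\infty(\Gamma/C,V))=H^q_b(C,V)$, by \cite[Prop.~10.1.3]{Mo1}. This vanishes for $q=1$, because an isometric action on a Hilbert space with bounded orbits has a fixed point. In particular $E_1^{0,1}=0$. Also $E_1^{1,0}=0$, since infinite subgroups fix no non-zero vector in $V$. Hence $E_\infty^{2,0}=E_2^{2,0}=Z(\Omega)$. Under the additional assumptions, $\Omega^2$ consists of two orbits, and $E_1^{1,1}=E_1^{0,2}=0$.
\end{proof}

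\subsection{Finite non-zero dimension}

\begin{theorem}\label{main3}
For every $n\geq1$ there are a countable group $G$ and a subgroup $A$ such that
\begin{enumerate}
\item[(i)] $H^2_b(G,\ell^2G)\cong(\ell^2G)^n$ as $LG$-modules, so that $G\in\Creg$ and the dimension is $n$;
\item[(ii)] $A$ is $s$-normal, and $G=A\cup AtA$ for some $t\in G$;
\item[(iii)] $A\notin\Creg\cup\Dreg$, and $G\notin\Dreg$.
\end{enumerate}
\end{theorem}

\begin{proof}
Start with an admissible action of the trivial group. Fix $y\in W$ and a set $P=\{b_1,\dots,b_n\}\subset B$ of $n$ points. Apply Lemma~\ref{free} twice to the identity of $\{y\}$, so that a free group of rank two fixes $y$. We continue to an increasing chain of admissible actions, in which the points of $P$ stay in distinct orbits, by carrying out the following tasks.
\begin{enumerate}
\item[(a)] Given two ordered pairs of distinct points of $W$, map one to the other, by Lemma~\ref{free}.
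\item[(b)] Given a finite subtree contained in $W$, add an element of infinite order which fixes it pointwise, by Lemma~\ref{free}.
\item[(c)] Given $b\in B$ which is not yet in the orbit of a point of $P$, map it to $b_1$, by Lemma~\ref{free}.
\item[(d)] Given a finitely generated group fixing $y$, add an element of infinite order which centralizes it and fixes $y$, by Lemma~\ref{central}.
\end{enumerate}
Each stage creates countably many tasks, so they can all be scheduled. Let $G$ and $T=B\sqcup W$ be the unions, and let $A$ be the stabilizer of $y$. Conditions (T1) and (T2) persist, and every interval still meets $W$. By (c), $P$ is a set of representatives for the orbits in $B$. By (a), the action on $W$ is $2$-transitive. By (b), every triple in $W^3$ with median in $W$ has infinite stabilizer, and in particular so does every pair. This proves (ii). By (d) and Lemma~\ref{vanish}, $A$ lies in neither class, and every quasi-cocycle $G\to\ell^2G$ is bounded on $A$. It is then bounded on $G=A\cup AtA$, which proves (iii).

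Lemmas~\ref{vanish} and~\ref{ss} give $H^2_b(G,\ell^2G)\cong Z(W)$, and it remains to compute $Z(W)$. For $b\in B$, number the three directions at $b$. Define $o_b\colon W^3\to\{0,\pm1\}$ to be the sign of the resulting permutation if the three points lie in distinct directions at $b$, and $0$ otherwise. Thus $o_b(\bar y)\neq0$ if and only if $\med(\bar y)=b$. The coboundary of $o_b$ comes from an alternating function of four variables on a set with three elements, so it is zero. For $\xi\in(\ell^2G)^n$ put
$$\omega_\xi(\bar y)=\sum_{i=1}^n\sum_{g\in G}o_{b_i}(g^{-1}\bar y)\,g\xi_i.$$
At most one term is non-zero. Hence $\xi\mapsto\omega_\xi$ is an injective $LG$-linear map into $Z(W)$.

Conversely, let $\omega\in Z(W)$. It vanishes on all triples with median in $W$, as these have infinite stabilizers. This includes the degenerate triples, so $\omega$ is alternating by the cocycle identity. Suppose that $\med(y_0,y_1,y_2)=b\in B$, and that $y_0'\in W$ lies in the same direction at $b$ as $y_0$. Choose $w\in W$ in the interval $(b,\med(b,y_0,y_0'))$. Then $\med(y_0,w,y_j)=w$ for $j=1,2$. The cocycle identity for $(y_0,w,y_1,y_2)$ gives $\omega(y_0,y_1,y_2)=\omega(w,y_1,y_2)$, and the same holds with $y_0'$ in place of $y_0$. So on triples with median $b_i$ we have $\omega=o_{b_i}\cdot\xi_i$ for some $\xi_i\in\ell^2G$. By equivariance, $\omega=\omega_\xi$.
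\end{proof}

\begin{remark}
We have $\beta_1^{(2)}(A)=0$ and $H^2_b(A,\ell^2A)=0$. So the conclusion of \cite[Thm.~3.4]{Th} can fail if the ambient group is only assumed to lie in $\Creg$.
\end{remark}

\subsection{A finitely generated example}

\begin{theorem}\label{main4}
There is a $5$-generated group $E$ with $H^2_b(E,\ell^2E)\neq0$, for which every quasi-cocycle $E\to\ell^2E$ is bounded.
\end{theorem}

\begin{proof}
We encode infinitely many generators by conjugates of a single one, as in the embedding theorem of Higman--Neumann--Neumann. Let $\Phi$ be the free group on letters $s_k,a_k,u_k,z_k$, $k\in\Z$, and let $\sigma$ be the automorphism which raises all indices by one. Let $w_1,w_2,\dots$ enumerate the subgroup generated by the letters of negative index. Put $w_{k,i}=\sigma^k(w_i)$ and
$$M_k=\{a_k,u_k\}\cup\{w_{k,i}^{-1}\,a_k^iu_ka_k^{-i}\,w_{k,i}:i\geq1\}.$$
Let $N$ be the quotient of $\Phi$ by the relations $[z_k,h]=1$, for $h\in M_j$ and $j\leq k$. The group $E=N\rtimes\langle\sigma\rangle$ is generated by $\sigma,s_0,a_0,u_0,z_0$. Let $H\subset N$ be the $\sigma$-invariant subgroup generated by all the $M_k$. Then $E$ acts transitively on $\Omega=N/H$.

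\emph{Quasi-cocycles.} All relators are commutators, so the letters have infinite order in $N$. Killing the $z_k$ shows that $a_0$ and $u_0$ generate a free group, so $H$ is non-amenable. Each $g\in N$ is represented by some $w_{k,i}$, and then $a_k^iu_ka_k^{-i}\in H\cap gHg^{-1}$. Thus $H$ is $s$-normal in $E$, and any two points of $\Omega$ are fixed by an infinite subgroup. Every finitely generated subgroup of $H$ commutes with some $z_k$. By Lemma~\ref{vanish}, every quasi-cocycle $E\to\ell^2E$ is bounded on $H$. It is then bounded on $E$, because a quasi-cocycle into a mixing representation which is bounded on an $s$-normal subgroup is bounded \cite[Lemma~3.3]{Th}. By Lemma~\ref{ss}, it remains to show that $Z(\Omega)\neq0$.

\emph{Approximating groups.} Let $\Phi_m$ be generated by the letters with index in $[-m,m]$. For $|k|\leq m$, let $I_k^m$ be the set of $i\leq m$ with $w_{k,i}\in\Phi_m$. Let $M_k^m\subset M_k$ consist of $a_k$, $u_k$ and the elements indexed by $I_k^m$. Let $N_m$ be the quotient of $\Phi_m$ by the relations $[z_k,h]=1$, for $h\in M_j^m$ and $-m\leq j\leq k\leq m$. Then $N$ is the direct limit of the $N_m$. We claim that $N_m$ has an admissible action, with a point $y\in W$ fixed by all the $M_k^m$, such that the points $b_k=\med(y,s_ky,s_k^2y)$ lie in distinct orbits in $B$.

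Start with the trivial group and any $y\in W$. Add the letters for $k=-m,\dots,m$ in turn, as follows. In Lemma~\ref{free}, we always take for $P$ the set of points $b_j$ chosen so far.
\begin{enumerate}
\item Choose $b_k\in B$ in a new orbit, and $y',y''\in W$ with $\med(y,y',y'')=b_k$. Let $s_k$ extend the map $y\mapsto y'$, $y'\mapsto y''$.
\item For each direction $d$ at $y$ which contains one of the points $w_{k,i}y$, $i\in I_k^m$, choose $x_{d,0},\dots,x_{d,m}\in W$ with $x_{d,0}\in d$. Arrange that all the $x_{d,i}$ lie in distinct directions at $y$. Let $a_k$ fix $y$ and send $x_{d,i}$ to $x_{d,i-1}$ for $1\leq i\leq m$.
\item Those points $a_k^{-i}w_{k,i}y$, $i\in I_k^m$, which differ from $y$ now lie in distinct directions at $y$. Together with $y$ they form a finite subtree contained in $W$. Let $u_k$ fix it pointwise. Then $M_k^m$ fixes $y$.
\item Add $z_k$ by Lemma~\ref{central}, where $L$ is generated by the $M_j^m$ with $j\leq k$.
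\end{enumerate}
The resulting group has exactly the presentation of $N_m$. This proves the claim.

\emph{The cocycle.} Let $\mathcal K$ be the set of families $(\psi_k)_{k\in\Z}$ of real-valued cocycles on $\Omega^3$, not assumed invariant, such that
$$\psi_k(H,s_kH,s_k^2H)=1\quad(k\in\Z),\qquad\sum_{k\in\Z}\sum_{g\in N}|\psi_k(g\bar x)|\leq1\quad(\bar x\in\Omega^3).$$
This set is convex, and compact for pointwise convergence. To see that it is non-empty, consider the cocycles $o_{b_k}(g_0y,g_1y,g_2y)$ on $N_m^3$, with $o_b$ as in the proof of Theorem~\ref{main3}. Number the directions so that the value at $(1,s_k,s_k^2)$ is $1$. These cocycles satisfy the analogous inequality for $N_m$, because the $b_k$ lie in distinct free orbits. They are invariant under right multiplication of any variable by an element of any $M_j^m$. Pull them back to $\Phi_m^3$, and let $m\to\infty$ along a subsequence for which they converge pointwise on $\Phi^3$, for every $k$. The limits descend to $\Omega^3$. Words which are distinct in $N$ are distinct in $N_m$, so the inequality passes to the limit. We obtain an element of $\mathcal K$.

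The continuous affine map $(\psi_k)\mapsto(\psi_{k+1}\circ\sigma)$ preserves $\mathcal K$, and so has a fixed point by the Markov--Kakutani theorem. For this fixed point, $\psi_k=\psi_0\circ\sigma^{-k}$. Put $\omega(\bar x)(\gamma)=\psi_0(\gamma^{-1}\bar x)$ for $\gamma\in E$. Writing $\gamma^{-1}=\sigma^{-k}g$ with $g\in N$, we get
$$\|\omega(\bar x)\|_2\leq\|\omega(\bar x)\|_1=\sum_{k\in\Z}\sum_{g\in N}|\psi_k(g\bar x)|\leq1.$$
So $\omega$ is a non-zero element of $Z(\Omega)$.
\end{proof}

\begin{remark}
Acylindrically hyperbolic groups lie in $\Dreg$ by \cite{HO}. So the groups in Theorems~\ref{main3} and~\ref{main4} are members of $\Creg$ which are not acylindrically hyperbolic.
\end{remark}

\end{document}
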